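\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cr}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\Orb}{\operatorname{Orb}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Piecewise monotone circle maps and KMS states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary continuous piecewise monotone circle map we find all extremal KMS states of the gauge action on the $C^*$-algebra of its oriented transformation groupoid, at every real inverse temperature, together with their factor types. A map with $N$ turning points has altogether at most $\max(N,1)$ such states of type $III$, and this bound is sharp.
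\end{abstract}

\maketitle

\section{Introduction}

Schmidt and Thomsen attached to every continuous piecewise monotone map $\phi$ of the circle an \'etale groupoid, the oriented transformation groupoid, \cite{ST}. Its $C^*$-algebra carries a gauge action, and one may ask what the equilibrium states of this action record about the dynamics. Thomsen answered the question in \cite{T1} for exact maps with a turning point. For $\beta\neq 0$ he found a single non-atomic $\beta$-KMS state, at the topological entropy $\beta=h(\phi)$, finitely many atomic extremal states for each $\beta>h(\phi)$, and nothing else. He raised the possibility of going beyond exact maps. The purpose of this paper is to give the classification for all continuous piecewise monotone circle maps and all real $\beta$, with no assumption of exactness, transitivity or surjectivity. Wandering intervals and intervals of periodic points are allowed.

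In general the place of the circle is taken by the basic sets in Blokh's spectral decomposition. Each basic set lives in a cycle of arcs, and the cycles are ordered by inclusion. We call a basic set dominant when its entropy is strictly larger than that of every basic set above it. For $\beta>0$ the non-atomic extremal $\beta$-KMS states correspond bijectively to the dominant basic sets of entropy $\beta$. The other extremal states live on single orbits of the groupoid. We identify the orbits in question, and show that each of them carries a state precisely when $\beta$ exceeds the entropy of all basic sets whose cycles it meets. We also determine the traces, and the states at negative $\beta$, which occur only for maps that are not surjective. The complete list is Theorem \ref{main}.

Several things happen that cannot happen for exact maps. There can be non-atomic extremal states at many different temperatures, and a continuum of atomic ones at each temperature. There is nonetheless a uniform limit to the complexity. If $\phi$ has $N$ turning points, then the number of extremal KMS states of type $III$, counted over all temperatures, is at most $\max(N,1)$, and this value is attained for every even $N$ (Theorem \ref{count}). The set of inverse temperatures is therefore the union of a finite set and at most two half-lines. The factor attached to a dominant basic set $B$ is the hyperfinite factor of type $III_\lambda$ with $\lambda=e^{-p(B)h(B)}$, where $p(B)$ is the period of $B$, apart from one exceptional case in which the exponent is doubled (Theorem \ref{types}).

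As in \cite{T1} and \cite{T2}, Neshveyev's theorem \cite{N} turns the problem into one about conformal measures. The groupoid only compares branches with the same orientation, and our first step is to show that away from an explicit boundary set a conformal measure is scaled by the decreasing branches as well. This set is the boundary set of Laca, Larsen and Neshveyev, whose general results \cite{LLN} describe the ground states; we do not discuss those further. The second step is to find all scaled measures, that is, all monotone semi-conjugacies to maps of constant slope. Such maps go back to Parry \cite{Pa} and Milnor and Thurston \cite{MT}, and were studied further in \cite{Pr}, \cite{B2} and \cite{AM}. For transitive interval maps the link with KMS states is due to Deaconu and Shultz, \cite{S}, \cite{DS}. The dominance condition is modelled on the Perron--Frobenius theory of reducible matrices, as it appears for KMS states of finite graphs in \cite{HLRS} and \cite{CT}. We also borrow the counting argument behind the Lasota--Yorke inequality, \cite{LY}, and Patterson's construction of conformal measures, \cite{Pt}, \cite{DU}.

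\section{KMS states and conformal measures}\label{s2}

Throughout, $\phi$ is a continuous, piecewise strictly monotone map of $\T=\R/\Z$. We write $F:\R\to\R$ for a lift, $d$ for the degree, $\Cr$ for the set of turning points and $N=\#\Cr$. Arcs are non-degenerate. At each point $\phi^n$ is increasing, is decreasing, has a local maximum or has a local minimum; this is its \emph{valency} there.

We shall often use the \emph{crossing principle}: a continuous piecewise monotone real function which passes from above a value to below it is decreasing at some point where it takes that value, and likewise in the other direction. If $r_n^+(y)$ and $r_n^-(y)$ count the points of $\phi^{-n}(y)$ at which $\phi^n$ is increasing and decreasing, respectively, then
\begin{equation}\label{deg}
r_n^+(y)-r_n^-(y)=d^n\qquad (y\in\T).
\end{equation}

The oriented transformation groupoid $\Gamma=\Gamma^+_\phi$ consists of the triples $(x,n-m,y)$ such that $\phi^n(x)=\phi^m(y)$ and the valency of $\phi^n$ at $x$ is that of $\phi^m$ at $y$. It is a second countable locally compact Hausdorff \'etale groupoid with unit space $\T$, \cite{ST}. Its orbits are called \emph{restricted orbits}. The gauge action on $C^*_r(\Gamma)$ is given by $\alpha_t(f)(x,k,y)=e^{ikt}f(x,k,y)$. For KMS states we refer to \cite{BR}; as in \cite{T1}, the $0$-KMS states are the tracial states.

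The isotropy group at $x$ is infinite cyclic when $x$ is pre-periodic and trivial otherwise. Furthermore,
\begin{equation}\label{arrows}
(x,n,\phi^n(x))\in\Gamma\quad\text{if $\phi^n$ is increasing at $x$, or if $\phi^n(x)\in\Cr$.}
\end{equation}
A turning point is \emph{terminal} when it is not pre-periodic and never returns to $\Cr$. Let $O$ be the restricted orbit of a point which is mapped into $\Cr$ by some iterate and is not pre-periodic. By \eqref{arrows}, and as observed in \cite{T1},
\begin{equation}\label{crit}
O=\bigsqcup_{c\in O\text{ terminal}}\ \bigsqcup_{n\ge0}\phi^{-n}(c).
\end{equation}

Let $w\in\mathbb C\setminus\{0\}$. A finite complex Borel measure $\nu$ on $\T$ is \emph{$w$-conformal} when $\nu(\theta(E))=w^k\nu(E)$ for every Borel injection $\theta:E\to\T$ with $(x,k,\theta(x))\in\Gamma$ for all $x\in E$. Measures are positive unless we say otherwise, and \emph{ergodic} refers to the restricted orbits. A probability measure $\nu$ defines a state $\omega_\nu(f)=\int f(x,0,x)\,d\nu(x)$ on $C^*_r(\Gamma)$. A finite restricted orbit $O$ and a character $\chi$ of its isotropy group $H\subseteq\Z$ define a tracial state
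$$\tau_{O,\chi}(f)=\frac1{\#O}\sum_{x\in O}\sum_{k\in H}\chi(k)f(x,k,x),$$
which factors through $C_r^*(\Gamma|_O)\simeq M_{\#O}(C^*(H))$.

\begin{prop}\label{nesh}
For $\beta\ne0$ the extremal $\beta$-KMS states are the states $\omega_\nu$ with $\nu$ an ergodic $e^\beta$-conformal probability measure. The extremal tracial states are the states $\tau_{O,\chi}$ and the states $\omega_\nu$ with $\nu$ a non-atomic ergodic $1$-conformal probability measure. For all these $\nu$ the pre-periodic points form a null set.
\end{prop}

\begin{proof}
By Theorem 1.3 in \cite{N}, applied with the zero cocycle when $\beta=0$, the $\beta$-KMS states of the full groupoid algebra correspond to pairs consisting of an $e^\beta$-conformal probability measure $\nu$ and a $\nu$-measurable conjugation invariant field of states on the $C^*$-algebras of the isotropy groups. If $\beta\neq 0$, conformality with $\theta=\mathrm{id}$ shows that the isotropy is trivial almost everywhere. The state is then $\omega_\nu$, and it is extremal if and only if $\nu$ is ergodic.

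The measure of an extremal trace is ergodic. If it has an atom it is uniform on a finite restricted orbit, and the trace is some $\tau_{O,\chi}$. Suppose it is non-atomic. The map sending a pre-periodic point to the least point in $[0,1[$ of its eventual period is Borel, is constant on restricted orbits and has countable fibres. So the pre-periodic points form a null set and the trace is $\omega_\nu$. All the listed states are extremal and are defined on the reduced algebra.
\end{proof}

Let $O$ be the restricted orbit of a point $x$ which is not pre-periodic. For $y\in O$ let $k(y,x)$ be the unique $k$ with $(y,k,x)\in\Gamma$. Following \cite{T2}, $O$ is \emph{$\beta$-summable} when $\sum_{y\in O}e^{-\beta k(y,x)}<\infty$. We then let $\mu_{O,\beta}$ be the normalisation of $\sum_{y\in O}e^{-\beta k(y,x)}\delta_y$. For $\beta\ne0$ these are exactly the ergodic $e^\beta$-conformal probability measures with an atom.

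\begin{lemma}\label{smooth}
If an ergodic conformal measure gives positive mass to a Borel set $E$ which meets each restricted orbit in a finite set, then it is concentrated on one restricted orbit.
\end{lemma}

\begin{proof}
The map sending $x$ to the least point of $E$ in its restricted orbit is defined almost everywhere, Borel and invariant. Hence it is almost everywhere constant.
\end{proof}

The \emph{boundary set} is
$$Z=\{x\in\T:\ (x,k,y)\in\Gamma\Rightarrow k\le0\}.$$
It contains no pre-periodic point. By \eqref{arrows} the points of $Z\cap\Cr$ are terminal; they are the final critical points of \cite{T1}. To describe the rest of $Z$, put $U_0=\emptyset$ and
\begin{align*}
U_n&=\{\phi^m(x):\ 1\le m\le n,\ \phi^m\text{ is decreasing at }x\},\\
A_n&=\{x:\ \phi^n\text{ is decreasing at }x,\ \phi^n(x)\notin U_{n-1}\}.
\end{align*}
The sets $U_n$ are open and increase with $n$. Since $\phi(U_n)\subseteq U_{n+1}\cup\phi(\Cr)$,
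\begin{equation}\label{Ufin}
\phi^n(U_j)\setminus U_{j+n}\ \text{ is finite for all } j,n.
\end{equation}

\begin{lemma}\label{Z}
\begin{enumerate}
\item[a)] $A_1\supseteq A_2\supseteq\cdots$ and $Z\setminus\Cr=\bigcap_nA_n$. If this set is non-empty, $d\ge1$.
\item[b)] There is an $n_0\geq 1$ such that $k\geq 0$ and $\phi^{n_0+k}(y)=\phi^{n_0}(x)$ whenever $x\in Z\setminus\Cr$ and $(y,k,x)\in\Gamma$.
\item[c)] $Z$ meets each restricted orbit in a finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $x\in A_n$ and $1\le j<n$. If $\phi^j$ were increasing at $x$, then $\phi^{n-j}$ would be decreasing at $\phi^j(x)$ and $\phi^n(x)\in U_{n-j}$. So $\phi^j$ is decreasing at $x$, and $\phi^{n-j}$ is increasing at $\phi^j(x)$. Now $\phi^j(x)\in U_{j-1}$ would imply $\phi^n(x)\in U_{n-1}$. Thus $x\in A_j$.

If $x\in\bigcap_n A_n$ and $(x,k,y)\in\Gamma$, then $\phi^{n+k}(x)\in U_n$ for large $n$, which forces $k\le0$. Conversely, let $x\in Z\setminus\Cr$ and put $x_n=\phi^n(x)$. By \eqref{arrows} every $\phi^n$, $n\geq 1$, is decreasing at $x$, and $x_n\in U_{n-1}$ would contradict $x\in Z$. Finally $x_2\notin U_1$ and $\phi$ is increasing at $x_1$, so $d=r_1^+(x_2)\ge1$ by \eqref{deg}.

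b) We may assume that $Z\setminus\Cr\neq\emptyset$. The points $x_n$, $n>j$, are distinct and lie outside $U_j$, so no $U_j$ is cofinite. If $d=1$, put $n_0=1$. If $d\ge2$, let $H=\lim_nd^{-n}F^n$. Then $H(t+1)=H(t)+1$ and $H\circ F=dH$, and we also regard $H$ as a circle map. By \eqref{Ufin} no iterate of a decreasing lap covers $\T$, so $H$ is constant on each decreasing lap. Let $S$ be the finite set of these constants. The forward orbits of two points under $t\mapsto dt$ either are finite or merge at most once. We can therefore choose $n_0\geq 1$ such that $t\mapsto dt$ is injective on $\bigcup_{j\ge n_0}d^jS\subseteq \T$.

Let $x\in Z\setminus\Cr$ and $(y,k,x)\in\Gamma$. Then $k\geq0$, and for large $n$ the map $\phi^{n+k}$ is decreasing at $y$ and $\phi^{n+k}(y)=x_n$. We show that if this holds for some $n>n_0$, it holds for $n-1$. Put $u=\phi^{n+k-1}(y)$. Since $x_n\notin U_1$, the map $\phi$ is increasing at $u$ and at $x_{n-1}$, and it only remains to see that $u=x_{n-1}$. For $d=1$ this follows from \eqref{deg}.

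Let $d\geq2$, and let $y'$ be the last of the points $y,\phi(y),\dots,u$ at which $\phi$ is decreasing, say $u=\phi^{j-1}(y')$. Then $x_n\in U_j$, so $j\ge n$. Hence $H(u)\in d^{j-1}S$ and $H(x_{n-1})\in d^{n-1}S$, and $H(u)=H(x_{n-1})$ by the choice of $n_0$. Choose lifts of $u$ and $x_{n-1}$ with the same $H$-value. Their images under $F$ differ by an integer and have the same $H$-value, so they coincide. If the lifts were distinct, the crossing principle would give $x_n\in U_1$.

c) Two points $x,y\in Z$ in the same restricted orbit have $k(y,x)=0$. Either both lie in $\Cr$, or $\phi^{n_0}(y)=\phi^{n_0}(x)$.
\end{proof}

Let $\nu$ be a non-atomic $w$-conformal complex measure. When $\phi^m$ is injective and decreasing on a Borel set $E$, put $\nu^-(\phi^m(E))=w^m\nu(E)$. Conformality says that this is consistent, so it defines a finite complex measure $\nu^-$ on each $U_n$. For a Borel set $E$ on which $\phi$ is injective we have
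\begin{equation}\label{rules}
\begin{aligned}
\nu(\phi(E))&=w\nu(E),&\nu^-(\phi(E))&=w\nu^-(E)&&\text{if $\phi$ is increasing on $E$},\\
\nu^-(\phi(E))&=w\nu(E),&\nu(\phi(E))&=w\nu^-(E)&&\text{if $\phi$ is decreasing on $E$},
\end{aligned}
\end{equation}
where $E$ must lie in some $U_n$ in the second column. Summing over the laps of $\phi^n$ and using \eqref{deg},
\begin{equation}\label{mass}
w^n\nu(\T)=\int r_n^+\,d\nu+\int r_n^-\,d\nu^-=d^n\nu(\T)+\int r_n^-\,d(\nu+\nu^-).
\end{equation}

\begin{prop}\label{rigid}
Let $|w|>1$ and let $\nu$ be a non-atomic $w$-conformal complex measure with $|\nu|(Z)=0$. Assume that $w\ne d$ or that $\nu$ is positive. Then $\nu(\phi(E))=w\nu(E)$ for every Borel set $E$ on which $\phi$ is injective.
\end{prop}

\begin{proof}
Only the decreasing laps need attention. If $\nu$ is positive and $w=d$, then \eqref{mass} gives $\int r_1^-\,d(\nu+\nu^-)=0$. So the decreasing laps and their images are $\nu$-null, and we are done.

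Assume that $w\neq d$. By \eqref{rules} it suffices to show that $\eta=\nu-\nu^-$ vanishes on every $U_j$. Lift $\eta$ periodically to $\R$, and write $\eta[s,t]=-\eta[t,s]$ when $t<s$. By \eqref{rules}, $\eta(\phi(E))=\pm w\eta(E)$, the sign being the orientation of $\phi$ on $E$. Summing over laps gives
\begin{equation}\label{form}
\eta[F^n(s),F^n(t)]=w^n\eta[s,t]
\end{equation}
whenever $[s,t]$ projects into some $U_j$ up to a finite set.

Suppose first that some $U_j$ is cofinite. Then $\eta$ is a finite measure on $\T$ and \eqref{form} holds for all $s,t$. Taking $t=s+1$ and $n=1$ gives $d\,\eta(\T)=w\eta(\T)$, so $\eta(\T)=0$. The left side of \eqref{form} is then bounded in $n$, and $\eta=0$.

Suppose next that no $U_j$ is cofinite. Since $U_n\setminus U_{n-1}=\phi^n(A_n)$ and $|\nu|(A_n)\to0$ by Lemma \ref{Z}, we have $|\nu^-|(U_n\setminus U_{n-1})=o(|w|^n)$. Hence $|\eta|(U_n)=o(|w|^n)$. If $[s,t]$ projects into $U_j$, then by \eqref{Ufin} the interval $F^n([s,t])$ has length less than one and projects into $U_{j+n}$ up to a finite set. The left side of \eqref{form} is therefore $o(|w|^n)$, and $\eta[s,t]=0$.
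\end{proof}

Let $Y$ be $\T$ or a finite union of closed arcs with $\phi(Y)\subseteq Y$. A non-zero finite non-atomic measure $m$ on $Y$ is \emph{$a$-scaled} when $m(\phi(E))=a\,m(E)$ for all Borel sets $E\subseteq Y$ on which $\phi$ is injective. It follows that
\begin{equation}\label{scaled}
\int_Y\#\bigl(E\cap\phi^{-n}(y)\bigr)\,dm(y)=a^nm(E)\qquad(E\subseteq Y).
\end{equation}

\begin{cor}\label{dich}
Let $\beta>0$. The $e^\beta$-conformal probability measures with $\nu(Z)=0$ are the $e^\beta$-scaled probability measures on $\T$. The other ergodic $e^\beta$-conformal probability measures are the $\mu_{O,\beta}$, where $O$ meets $Z$ and is $\beta$-summable.
\end{cor}

\begin{proof}
If $x$ is an atom of a conformal measure, $k(y,x)$ is bounded below on its restricted orbit, and a point where it is least is an atom in $Z$. So $\nu(Z)=0$ implies that $\nu$ is non-atomic, and Proposition \ref{rigid} applies. Conversely a scaled measure $\nu$ is clearly conformal. By Lemma \ref{Z} b) the number of points of $Z\setminus\Cr$ in a fibre of $\phi^n$ is bounded independently of $n$, so $\nu(Z)=0$ by \eqref{scaled}. The last statement follows from Lemma \ref{smooth} and Lemma \ref{Z} c).
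\end{proof}

\section{The non-atomic extremal KMS states}\label{s3}

A \emph{cycle} is either $\T$, when $\phi$ is surjective, or a union of disjoint closed arcs $M_i$, $i\in\Z/q\Z$, with $\phi(M_i)=M_{i+1}$. Put $\Orb(J)=\overline{\bigcup_{n\ge0}\phi^n(J)}$. For a cycle $M$ the set
$$B=\{x\in M:\ \Orb(V)=M\text{ for every neighbourhood $V$ of $x$ in }M\}$$
is closed and invariant. We call it a \emph{basic set} when its entropy $h(B)=h(\phi|_B)$ is positive, cf. \cite{B1}, \cite{B2}, \cite{RS}. Then $M=\Orb(J)$ for every small arc $J$ around a point of $B$ interior to $M$. So $B$ determines $M$, which we denote by $M(B)$, and there are only countably many basic sets. We say that $B$ is \emph{dominant} when
$$h(B')<h(B)\quad\text{for every basic set $B'$ with }M(B')\supsetneq M(B).$$
The \emph{basin} of $B$ is $\bigcup_n\phi^{-n}(M(B))$. The aim of this section is the following theorem.

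\begin{thm}\label{nonatomic}
Let $B$ be a dominant basic set. There is a unique $e^{h(B)}$-scaled probability measure $\nu_B$ on $\T$ which is concentrated on the basin of $B$. For $\beta>0$ the $e^\beta$-scaled probability measures on $\T$ are the convex combinations of the mutually singular measures $\nu_B$ with $B$ dominant and $h(B)=\beta$.
\end{thm}

Let $m$ be $a$-scaled on $Y$, where $Y$ is a cycle or $\T$. Collapsing the arcs of measure zero gives a monotone map $\pi:Y\to\hat Y$ and a continuous map $\psi$ of $\hat Y$ with $\pi\circ\phi=\psi\circ\pi$. In the length given by $m$, the map $\psi$ is piecewise linear with slopes $\pm a$. We call it the \emph{linear factor} of $m$. We need the following consequence of classical results.

\begin{prop}\label{blokh}
Let $M$ be a cycle and $B$ the set defined above. Then $B$ is basic if and only if it is the support of an $a$-scaled measure on $M$ for some $a>1$. In that case $a=e^{h(B)}$.
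\end{prop}

\begin{proof}
Theorem 2 in \cite{B1}, restated in Section 2 of \cite{RS}, says the following. When $B$ is infinite there are a transitive map $\psi$ of a finite union of graphs and a semi-conjugacy $\pi$ from $\phi|_M$ onto $\psi$, with connected fibres, such that $B$ meets each fibre exactly in its boundary relative to $M$. In our case $\psi$ is a piecewise monotone map of a circle or a finite union of arcs. As $\pi$ is at most two-to-one on $B$, we have $h(\psi)=h(B)$, \cite{Bo}. A transitive piecewise monotone map of entropy $h>0$ is conjugate to one with slopes $\pm e^h$; this is Parry's theorem \cite{Pa}, in the form given in \cite{AM} for piecewise continuous interval maps and for graph maps. If $B$ is basic, the pullback of length is the desired measure. Conversely, the linear factor of an $a$-scaled measure has entropy $\log a$, \cite{MS}, and the collapsing map is at most two-to-one on the support.
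\end{proof}

For each basic set $B$ we fix an $e^{h(B)}$-scaled probability measure $m_B$ on $M(B)$ with support $B$. Note that for any cycle $M'$,
\begin{equation}\label{nest}
m_B(M')>0\ \Rightarrow\ M(B)\subseteq M',
\end{equation}
since $M'\cap M(B)$ then contains a neighbourhood of a point of $B$.

\begin{lemma}\label{cover}
Let $M$ and $B$ be as in Proposition \ref{blokh}, and let $V$ be a neighbourhood in $M$ of a point of $B$. Then $M\setminus\bigcup_n\phi^n(V)$ is a finite set of periodic points.
\end{lemma}

\begin{proof}
We may assume that $V$ is an arc. The orbit of a smaller neighbourhood is dense in $M$, so $\phi^j(V)\cap V\ne\emptyset$ for some $j\ge1$. The dense set $\bigcup_n\phi^n(V)$ therefore has finitely many components, and its complement $E$ in $M$ is finite. As $\phi(M)=M$, we have $\phi(E)\supseteq E$. Thus $\phi$ permutes $E$.
\end{proof}

\begin{lemma}\label{growth}
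Let $m$ be $a$-scaled on $Y$, where $a>1$ and $Y$ is a cycle or $\T$. There are $\gamma>0$ and a finite family $\V$ of open arcs in $Y$ of positive measure with the following properties.
\begin{enumerate}
\item[a)] Let $J\subseteq Y$ be an arc. For all large $n$ there are at least $\gamma a^nm(J)$ disjoint subarcs of $J$, each mapped homeomorphically by $\phi^n$ onto a member of $\V$.
\item[b)] Let $m(A)>0$ and $\epsilon>0$. For all large $n$ there is an arc $I$, mapped homeomorphically by $\phi^n$ onto a member of $\V$, with $m(I\setminus A)<\epsilon\, m(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a non-empty finite set $Q\supseteq\Cr$ such that $\phi$ is injective on each component of its complement, and put $Q_n=\bigcup_{j<n}\phi^{-j}(Q)$. The \emph{$n$-pieces} of $J$ are the components of $J\setminus Q_n$ of positive measure. Let $\ell_n$ be their number. Fix $k$ with $a^k>2$ and let $\delta_0$ be the least measure of a $k$-piece of $Y$. An arc has at most $C=\#Q_k+1$ $k$-pieces, and at most two if its measure is below $\delta_0$. The $(n+k)$-pieces inside an $n$-piece $I$ correspond to the $k$-pieces of $\phi^n(I)$, and at most $a^nm(J)/\delta_0$ of the $n$-pieces have $m(\phi^n(I))\ge\delta_0$. Therefore
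$$\ell_{n+k}\le2\ell_n+Ca^nm(J)/\delta_0,$$
and $\limsup_na^{-n}\ell_n\le C_1m(J)$ with $C_1>0$ independent of $J$.

Put $\delta=1/(4C_1)$. For large $n$ the $n$-pieces with $m(\phi^n(I))<\delta$ have total measure at most $m(J)/2$. Every $n$-piece has measure at most $a^{-n}m(Y)$, so at least $a^nm(J)/(2m(Y))$ of them have $m(\phi^n(I))\ge\delta$. Divide $Y$ into finitely many arcs of positive measure less than $\delta/3$, and let $\V$ consist of their interiors. Every arc in $Y$ of measure at least $\delta$ contains a member of $\V$. This proves a).

The subarcs in a) have total measure at least $\gamma'm(J)$, where $\gamma'=\gamma\min_{V\in\V}m(V)$. To get b), apply a) to an arc $J$ with $m(J\setminus A)<\epsilon\gamma'm(J)$.
\end{proof}

\begin{lemma}\label{compare}
Let $B$ be a basic set, $M=M(B)$ and $a=e^{h(B)}$.
\begin{enumerate}
\item[a)] If $y\in M$ is not periodic, then $\sum_na^{-n}\#(M\cap\phi^{-n}(y))=\infty$.
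\item[b)] If $\nu$ is $b$-scaled on $M$, then $b\ge a$. If $b=a$, then $\nu$ is a multiple of $m_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{growth} to $m_B$, and put $Y_K=\bigcap_{V\in\V}\bigcup_{k\le K}\phi^k(V)$. By Lemma \ref{cover} the sets $Y_K$ exhaust $M$ apart from finitely many periodic points. For an arc $J\subseteq M$, all large $n$ and all $y\in Y_K$,
$$\sum_{k\le K}\#\bigl(J\cap\phi^{-n-k}(y)\bigr)\ge\gamma a^nm_B(J).$$
This gives a). For b), choose $K$ with $\nu(Y_K)>0$ and integrate. By \eqref{scaled},
$$\Bigl(\sum_{k\le K}b^k\Bigr)b^n\nu(J)\ge\gamma\,\nu(Y_K)\,a^nm_B(J).$$
So $b\ge a$, and if $b=a$ then $\nu\ge t\,m_B$ for some $t>0$. Take $t$ maximal. If $\nu-t\,m_B$ were non-zero it would be $a$-scaled, and would in turn dominate a positive multiple of $m_B$.
\end{proof}

\begin{lemma}\label{find}
Let $\nu$ be $a$-scaled on $\T$, with $a>1$. There is a dominant basic set $B$ such that $h(B)=\log a$ and $\nu|_{M(B)}$ is a positive multiple of $m_B$.
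\end{lemma}

\begin{proof}
Apply Lemma \ref{growth} to $\nu$, and let $M=\Orb(V_0)$ be minimal among the sets $\Orb(V)$, $V\in\V$. For large $n$ the connected set $\phi^n(V_0)$ contains a member of $\V$, so $M$ has finitely many components. If $J\subseteq M$ is an arc of positive measure, then $\Orb(J)$ contains some $\Orb(V)$ and hence equals $M$. In particular $\phi(M)=\Orb(\phi(V_0))=M$. So $\phi$ permutes the components of $M$, and it does so cyclically since each of them contains some $\phi^n(V_0)$.

Thus $M$ is a cycle, and the associated set $B$ contains the support of $\nu|_M$. The reverse inclusion follows from Lemma \ref{cover}, because images of null sets are null. By Proposition \ref{blokh} and Lemma \ref{compare}, $B$ is basic, $h(B)=\log a$ and $\nu|_M$ is a multiple of $m_B$.

Let $M(B')\supsetneq M$. Then $\nu|_{M(B')}$ is $a$-scaled, so $h(B')\le\log a$ by Lemma \ref{compare}. In case of equality it is a multiple of $m_{B'}$. Then $m_{B'}(M)>0$, which contradicts \eqref{nest}.
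\end{proof}

For a finite measure $\lambda$ on $\T$ put $\phi^*\lambda(E)=\int\#(E\cap\phi^{-1}(y))\,d\lambda(y)$. A non-atomic $\lambda\neq0$ is $a$-scaled on $\T$ if and only if $\phi^*\lambda=a\lambda$.

\begin{lemma}\label{patt}
Let $\lambda$ be a finite measure and $\lambda_n=(\phi^*)^n\lambda$. Assume that $b=\limsup_n\|\lambda_n\|^{1/n}>1$. There is a $b$-scaled probability measure on $\T$ which vanishes on every open set on which all $\lambda_n$ vanish.
\end{lemma}

\begin{proof}
We follow \cite{Pt}. Choose $g_n>0$ such that $g_{n+1}/g_n\to1$ and $\sum_ng_nb^{-n}\|\lambda_n\|=\infty$. For instance, let the ratio be $1+1/j$ until a new term of the series is at least one, and then pass to $j+1$. For $s>b$ let $\mu_s$ be the normalisation of $\sum_ng_ns^{-n}\lambda_n$. The normalising constant tends to infinity as $s\downarrow b$, so $\|(\phi^*)^k\mu_s-s^k\mu_s\|\to0$ for each $k$. Let $\nu$ be a weak* cluster point.

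Every point lies in an open arc $J$ on which $\phi^k$ is at most two-to-one. Then $(\phi^*)^k\mu_s(J)\le2$, so $\nu(J)\le2b^{-k}$. Thus $\nu$ is non-atomic. For $f\in C(\T)$ the function $y\mapsto\sum_{\phi(x)=y}f(x)$ is bounded and continuous off a finite set. We can therefore pass to the limit and get $\phi^*\nu=b\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonatomic}]
Let $B$ be dominant, $M=M(B)$ and $a=e^{h(B)}$. Write $\phi^*m_B=a\,m_B+\lambda$, where $\lambda$ lives on $\T\setminus M$. The measures $\lambda_n=(\phi^*)^n\lambda$ live on the part of the basin outside $M$, and
$$\tilde\nu=m_B+\sum_{n\ge0}a^{-n-1}\lambda_n$$
satisfies $\phi^*\tilde\nu=a\tilde\nu$. Suppose that $\tilde\nu$ is infinite. Lemma \ref{patt} gives a $b$-scaled measure $\nu'$ with $b\ge a$ and $\nu'(M)=0$, and Lemma \ref{find} gives a basic set $B'$ with $h(B')=\log b$ and $\nu'(M(B'))>0$. Then $M(B')\ne M$, and $\lambda_n(M(B'))>0$ for some $n$. Since $M(B')$ is forward invariant, $m_B(M(B'))>0$. So $M\subsetneq M(B')$ by \eqref{nest}, contrary to dominance. We can therefore define $\nu_B$ as the normalisation of $\tilde\nu$.

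Let $\nu$ be any $a$-scaled measure on $\T$. By Lemma \ref{compare}, $\nu|_M$ is a multiple of $m_B$, possibly zero. By \eqref{scaled} it determines $\nu$ on the basin. So $\nu$ restricts to a multiple of $\nu_B$ on the basin, and this proves uniqueness.

Let $B'\ne B$ be dominant with the same entropy. If $\nu_B$ charged the basin of $B'$, pushing forward would give $m_B(M(B'))>0$. Then $M\subsetneq M(B')$, which is impossible. So the $\nu_B$ are mutually singular. Finally, the restriction of $\nu$ to the complement of the basins of all dominant sets of entropy $\log a$ is either $a$-scaled or zero, and it is zero by Lemma \ref{find}.
\end{proof}

\section{The number of dominant basic sets}

The bound in this section counts the dominant sets of all entropies together.

\begin{thm}\label{count}
There are at most $\max(N,1)$ dominant basic sets. The bound is attained for every even $N\geq 0$.
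\end{thm}

For $N=0$ it is attained by $t\mapsto2t$, and for $N>0$ in Example \ref{sharp}. Let $\pi_B$ and $\psi_B$ be the collapsing map and the linear factor of $m_B$. The map $\psi_B$ is transitive. Its turning points are always understood to be interior points, and each of them is the image of a point of $\Cr$. If $M(B')\subsetneq M(B)$ and $M(B')$ has $q$ components, then by \eqref{nest} the set $\pi_B(M(B'))$ is a periodic orbit fixed by $\psi_B^q$.

\begin{lemma}\label{slope2}
Let $\psi=\psi_B$ and $a=e^{h(B)}$, and let $c$ be a turning point of $\psi$ with $\psi^n(c)=c$.
\begin{enumerate}
\item[a)] If $M(B)\ne\T$, then $a^n\ge2$.
\item[b)] Assume that $M(B)=\T$, that $\psi$ has degree $\pm1$ and that $a^n<2$. Let $G$ be the lift of $\psi^n$ fixing a lift of $c$, also denoted by $c$. Then $G>c$ on $]c,\infty[$ or $G<c$ on $]{-\infty},c[$.
\end{enumerate}
\end{lemma}

\begin{proof}
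In case a) assume that $a^n<2$, and let $G$ be the restriction of $\psi^n$ to the component of $c$. In both cases $c$ is a turning point of $G$, by symmetry a local minimum.

There is no $v>c$, with $v<c+1$ in case b), such that $G$ maps $]c,v]$ into itself. Indeed, for small $\epsilon$ it would map $[c+\epsilon,v]$ into $[c+a^n\epsilon,v]$, and no point of $]c+\epsilon,c+a^n\epsilon[$ would be recurrent for $\psi^n$. But the recurrent points of the transitive map $\psi$ are dense, and they are recurrent for all powers of $\psi$.

Suppose that there is a least $z>c$ with $G(z)=c$. In case b) we have $z<c+1$, for otherwise $G(c+1)=c+1$, so that $z>c+1$ and $G(z-1)=c-1$. The maximum $v$ of $G$ on $[c,z]$ satisfies $2(v-c)\le a^n(z-c)$. So $v<z$ and $G$ maps $]c,v]$ into itself, which was excluded. Hence $G>c$ to the right of $c$. This proves b). In case a) we get a contradiction by taking for $v$ the right endpoint of the component.
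\end{proof}

Assume that $M(B)\neq\T$, and let $q(B)$ be the number of its components. A point $z\in M(B)$ is \emph{inner} for $B$ when $\pi_B(z)$ is not an endpoint. Let $T(B)$ be the set of points of $\Cr$ that are inner for $B$, and put $\xi(B)=q(B)h(B)/\log2$. If $\psi_B$ has $t_i$ turning points in its $i$-th component, of length $L_i$, then $e^{h(B)}L_i\le(t_i+1)L_{i+1}\le2^{t_i}L_{i+1}$. Multiplying these inequalities gives
\begin{equation}\label{xi}
0<\xi(B)\le\sum_it_i\le\#T(B).
\end{equation}

For basic sets whose cycles are not $\T$, write $B'\lhd B$ when $M(B')\subsetneq M(B)$ and $M(B')$ contains an inner point for $B$.

\begin{lemma}\label{forest}
The relation $\lhd$ is transitive. Two distinct sets $B,B'$ are comparable if they have a common inner point, or if $B''\lhd B$ and $B''\lhd B'$ for some $B''$.
\end{lemma}

\begin{proof}
If $B''\lhd B'\lhd B$, then some component of $M(B')$ consists of inner points for $B$, and it meets $M(B'')$. So $B''\lhd B$.

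Let $z\in M(B')$ be inner for $B\neq B'$. We claim that $M(B)\subsetneq M(B')$ or $B'\lhd B$. If the first fails, the component $K$ of $M(B')$ containing $z$ is $m_B$-null by \eqref{nest}. Since there is positive mass on both sides of $z$ in its component of $M(B)$, we get $K\subseteq M(B)$. Hence $M(B')=\Orb(K)\subseteq M(B)$, proving the claim.

Under either hypothesis of the lemma, $M(B')$ contains an inner point for $B$, and $M(B)$ contains an inner point for $B'$. So the claim gives $B\lhd B'$ or $B'\lhd B$.
\end{proof}

Fix a finite family $\mathcal F$ of dominant sets whose cycles are not $\T$. By Lemma \ref{forest} it is a forest under $\lhd$, with the maximal elements as roots, and the sets $T(\cdot)$ of incomparable members are disjoint. For $B\in\mathcal F$ let $\mathcal F_B$ consist of $B$ and its descendants, and put
$$s(B)=\#\bigcup_{B'\in\mathcal F_B}T(B')\ -\ \#\mathcal F_B.$$

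\begin{lemma}\label{slack}
$s(B)\ge\xi(B)-1$ for all $B\in\mathcal F$. In particular $s(B)\ge0$.
\end{lemma}

\begin{proof}
We use induction. For a leaf the inequality is \eqref{xi}. Otherwise let $B_1,B_2,\dots$ be the children of $B$. Then
$$s(B)=u-1+\sum_js(B_j),$$
where $u$ counts the points of $T(B)$ which lie in $T(B')$ for no descendant $B'$. Since $B_j$ is dominant, $h(B_j)>h(B)$, and $q(B_j)$ is a multiple of $q(B)$. So $s(B_j)>\xi(B)-1$ by induction. This settles the case $u\ge1$.

Let $u=0$. Every turning point of $\psi_B$ then lies in one of the periodic orbits $\pi_B(M(B_j))$. Number the children so that those whose orbit contains a turning point are $B_1,\dots,B_r$. Then $r\ge1$ by \eqref{xi}. For $j\le r$, Lemma \ref{slope2} a) gives $\xi(B_j)>q(B_j)h(B)/\log2\ge1$, whence $s(B_j)\ge1$. If $r\ge2$, we get $s(B)\ge s(B_1)>\xi(B)-1$.

Let $r=1$. We claim that $q(B_1)\ge2q(B)$. Otherwise the periodic orbit has exactly one point in each component, and it contains all turning points of $\psi_B$. If its point in some component is a turning point, it is the only one there, and it is mapped to an endpoint. If it is an endpoint, $\psi_B$ is monotone on that component, and it is again mapped to an endpoint. So the orbit never returns to a turning point, which is absurd. The claim gives $s(B_1)\ge\max(1,2\xi(B)-1)\ge\xi(B)$, and so $s(B)\geq\xi(B)-1$.
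\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{count}]
Summing Lemma \ref{slack} over the roots gives $\#\mathcal F\le N$. At most one basic set has cycle $\T$. It remains to derive a contradiction from the assumption that there is such a set $B_0$ and that $\#\mathcal F=N\ge1$.

In that case every root $B$ has $s(B)=0$, and every point of $\Cr$ lies in the cycle of a root. Put $a=e^{h(B_0)}$ and $\psi=\psi_{B_0}$. For a root $B$ we have $\xi(B)\le1$ and $h(B_0)<h(B)$, so $a^{q(B)}<2$. Thus $a<2$, and every turning point of $\psi$ is fixed by a power $\psi^n$ with $a^n<2$. The map $\psi$ is onto, and $a$ is the average number of its pre-images. So its degree is $\pm1$, and since $a>1$ a lift $\Psi$ has a lap $[c',c]$ whose direction is opposite to the degree. There are then $z'<c'$ and $z>c$ with $\Psi(z')=\Psi(c)$ and $\Psi(z)=\Psi(c')$.

Let $G$ and $G'$ be lifts of powers of $\psi$, with slopes less than $2$ in absolute value, which fix $c$ and $c'$, respectively. Since $G(z')=c$, Lemma \ref{slope2} b) shows that $G>c$ on $]c,\infty[$. So $G$ has degree one and $v:=G(c')=G(z)>c$. In the same way $G'$ has degree one and $u:=G'(c)<c'$. Being integer translates of degree one powers of $\Psi$, the maps $G$ and $G'$ commute. Hence $G(u)=u$ and $G'(v)=v$, and
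$$v-u=G(c')-G(u)<2(c'-u),\qquad v-u=G'(v)-G'(c)<2(v-c).$$
Adding these gives $c<c'$, a contradiction.
\end{proof}

\section{The purely atomic KMS states and the traces}

We begin with $\beta>0$. For a restricted orbit $O$ which meets $Z$, put
$$\beta(O)=\max\{h(B):\ B\text{ dominant},\ M(B)\cap O\ne\emptyset\},$$
with $\beta(O)=0$ if there is no such $B$.

\begin{lemma}\label{poin}
Let $\beta>0$. If $\sum_ne^{-n\beta}\#\phi^{-n}(y)=\infty$, then $y\in M(B)$ for a dominant basic set $B$ with $h(B)\ge\beta$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{patt} to $\delta_y$, and then Lemma \ref{find}. We get a dominant $B$ with $h(B)\ge\beta$ such that the interior of $M(B)$ meets the backward orbit of $y$.
\end{proof}

\begin{prop}\label{thresh}
Let $\beta>0$ and let $O$ be a restricted orbit which meets $Z$. Then $O$ is $\beta$-summable if and only if $\beta>\beta(O)$. Moreover, $h(B)\le\beta(O)$ for every basic set $B$ whose cycle meets $O$.
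\end{prop}

\begin{proof}
Let $x\in O\cap Z$. It suffices to prove two statements: if $M(B)$ meets $O$, then $O$ is not $h(B)$-summable; and if $O$ is not $\beta$-summable, then it meets the cycle of a dominant $B$ with $h(B)\geq\beta$. When $x\in\Cr$ both follow from \eqref{crit}, Lemma \ref{compare} a) and Lemma \ref{poin}, since a cycle which meets $O$ contains a terminal point of $O$.

Let $x\notin\Cr$ and $x_n=\phi^n(x)$. We claim that
\begin{equation}\label{claim}
x_n\in M(B)\text{ for some }n\ \Rightarrow\ \sum_{y\in O\cap M(B)}e^{-h(B)k(y,x)}=\infty.
\end{equation}
This gives the first statement. It gives the second too: if $O$ is not $\beta$-summable, then Lemma \ref{Z} b) and Lemma \ref{poin} provide a dominant $B$ with $h(B)\ge\beta$ and $x_{n_0}\in M(B)$, and $O$ meets $M(B)$ by \eqref{claim}.

To prove \eqref{claim}, put $M=M(B)$ and $a=e^{h(B)}$, and recall that $d\ge1$. If $M=\T$ and $a\le d$, it is enough to note that $O$ contains at least $d^i$ points with $k(y,x)=i$, by \eqref{deg} and \eqref{arrows}. So assume that $M\ne\T$ or $a>d$.

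Since $x$ is not pre-periodic, we can choose $n\geq1$ with $x_n$ interior to $M$. By the crossing principle, every interior point of $M$ has a pre-image in the interior of $M$ which is not in $\Cr$. So for each $j$ there is a $z\in M\cap\phi^{-j}(x_n)$ at which $\phi^j$ is monotone. A turning point reaches $x_n$ at most once, so for $j$ large the backward orbit of $z$ avoids $\Cr$. Fix such $j$ and $z$.

Let $\rho_i^+$ and $\rho_i^-$ count the points of $M\cap\phi^{-i}(z)$ at which $\phi^i$ is increasing and decreasing. By Lemma \ref{compare} a), $\sum_ia^{-i}(\rho_i^++\rho_i^-)=\infty$. The difference $\rho_i^+-\rho_i^-$ is $d^i$ when $M=\T$. When $M\neq\T$ it is at most one in absolute value, because the two kinds of points alternate along an arc. Hence $\sum_ia^{-i}\rho_i^+$ and $\sum_ia^{-i}\rho_i^-$ both diverge. One of the two families consists of points $y$ at which $\phi^{i+j}$ is decreasing, and these belong to $O$ with $k(y,x)=i+j-n$.
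\end{proof}

We turn to $\beta\le0$. Put $\Omega=\bigcap_n\phi^n(\T)$. This is a point, a closed arc or $\T$, and $\phi(\Omega)=\Omega$. Let
$$W=\{x\in\T:\ \phi^n(x)\notin\Omega\text{ for all }n\geq 0\}.$$
It is a union of restricted orbits and contains no pre-periodic point.

\begin{lemma}\label{W}
$W\neq\emptyset$ if and only if $\phi^{n+1}(\T)\ne\phi^n(\T)$ for all $n$. There are a Borel function $\ell:W\to\mathbb N$ and a constant $C$ such that $k(y,x)=\ell(x)-\ell(y)$ on each restricted orbit in $W$, and each such orbit contains at most $C$ points with a given value of $\ell$.
\end{lemma}

\begin{proof}
If $\phi^n(\T)=\Omega$ for some $n$, then $W=\emptyset$. Otherwise $D_n=\phi^n(\T)\setminus\Omega$ consists, for $n\geq 1$, of one or two half-open arcs adjacent to $\Omega$, whose lengths tend to zero. For large $n$ their number is constant, $\phi$ is injective on each of them, and each is mapped either into $\Omega$ or into a component of $D_{n+1}$. Since $D_{n+1}\subseteq\phi(D_n)$, there is an $n_1$ such that $\phi$ maps $D_n$ bijectively onto $D_{n+1}$ for all $n\ge n_1$. Thus $W=\phi^{-n_1}(D_{n_1})\ne\emptyset$.

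Put $\ell(x)=\max\{n:\phi^{n_1}(x)\in D_n\}$. Then $\ell\circ\phi=\ell+1$, which gives the formula for $k(y,x)$. If $k(y,x)=0$, then $\phi^{n_1}(y)=\phi^{n_1}(x)$ because $\phi$ is injective on $D_{n_1}$.
\end{proof}

\begin{prop}\label{neg}
Let $\beta<0$. The ergodic $e^\beta$-conformal probability measures are the $\mu_{O,\beta}$, where $O$ is contained in $W$ or is the finite restricted orbit of a terminal turning point.
\end{prop}

\begin{proof}
These orbits are $\beta$-summable by Lemma \ref{W}. Let $\nu$ be an ergodic $e^\beta$-conformal probability measure. If $\nu(W)>0$, it lives on one orbit by Lemmas \ref{smooth} and \ref{W}. If it charges a backward orbit of a turning point, it lives on an orbit of the form \eqref{crit}. On such an orbit $k(y,x)$ is bounded below, so summability means finiteness.

It remains to show that the set $X$ of points outside $W$ which are not pre-periodic and never hit $\Cr$ is null. If $d\ne0$, then $r^+_m>0$ everywhere for even $m$, by \eqref{deg}. If $d=0$, then $\Omega$ is the projection of the compact connected set $K=\bigcap_mF^m(\R)$. By the crossing principle $r_m^+$ and $r_m^-$ are positive on the projection of the interior of $K$ for all $m\geq1$, and every point of $X$ eventually enters this projection.

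In both cases $X$ is a countable union of Borel sets $E$ with the following property. There is an $n$ such that $\phi^n$ is injective on $E$ and, for every even $m\geq 2$, there is a Borel map $\theta$ on $E$ with $\phi^{n+m}\circ\theta=\phi^n$ and matching valencies. Then $\theta$ is injective and $(x,-m,\theta(x))\in\Gamma$. So $e^{-\beta m}\nu(E)=\nu(\theta(E))\le1$ for all even $m$, and $\nu(E)=0$.
\end{proof}

\begin{prop}\label{zero}
There is a non-atomic ergodic $1$-conformal probability measure if and only if $\phi$ has no periodic points. In that case it is the only $1$-conformal probability measure.
\end{prop}

\begin{proof}
Let $\nu$ be such a measure. The pre-periodic points are null by Proposition \ref{nesh}, and $\nu(W)=0$ by Lemmas \ref{smooth} and \ref{W}.

Suppose that $d=0$. Then $\Omega\setminus U_1$ is finite. By \eqref{rules} the measure $\sigma=(\nu+\nu^-)|_\Omega$ is $1$-scaled on $\Omega$; it is non-zero because $\nu$-almost every point enters $\Omega$. Since $\phi(\Omega)=\Omega$, \eqref{scaled} shows that $\sigma$-almost every point has exactly one pre-image in $\Omega$. By \eqref{deg}, $\Omega\neq\T$. The linear factor of $\sigma$ is therefore a map of an interval onto itself with slopes $\pm1$, and so its square is the identity. Almost every point is alone in its fibre and hence periodic. Then $\nu$-almost every point is pre-periodic, a contradiction.

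So $d\ne0$, and \eqref{mass} with $n=2$ gives $d^2=1$ and $\int r_2^-\,d(\nu+\nu^-)=0$. The decreasing laps of $\phi^2$ and their images are thus $\nu$-null. It follows that $\nu$ is $\phi^2$-invariant and $1$-scaled for $\phi^2$, and that the linear factor is a rotation. The rotation is irrational, as otherwise almost every point would be periodic. So $\phi$ has no periodic points.

Conversely, assume that $\phi$ has no periodic points. Then $d=1$, and there is a monotone semi-conjugacy $\pi$ from $\phi$ to an irrational rotation, by \cite{AK}; see also Section 2 of \cite{RS}. The pullback of Lebesgue measure is $1$-scaled and hence $1$-conformal. All restricted orbits are infinite by \eqref{deg}, so every $1$-conformal probability measure is non-atomic. The preceding paragraph shows that it is $\phi^2$-invariant. Its image under $\pi$ is then Lebesgue measure, and this determines it. Being unique, it is ergodic.
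\end{proof}

We can now collect the results.

\begin{thm}\label{main}
Let $\phi:\T\to\T$ be continuous and piecewise monotone, with $N$ turning points. The extremal $\beta$-KMS states for the gauge action on $C^*_r(\Gamma^+_\phi)$ are the following.
\begin{enumerate}
\item[1)] For $\beta>0$: one non-atomic state $\omega_{\nu_B}$ for each dominant basic set $B$ with $h(B)=\beta$, and one purely atomic state $\omega_{\mu_{O,\beta}}$ for each restricted orbit $O$ which meets $Z$ and has $\beta(O)<\beta$.
\item[2)] For $\beta=0$: if $\phi$ has a periodic point, the traces $\tau_{O,\chi}$, where $O$ is a finite restricted orbit and $\chi$ a character of its isotropy group. If $\phi$ has no periodic points, a single trace, which is non-atomic.
\item[3)] For $\beta<0$: one purely atomic state $\omega_{\mu_{O,\beta}}$ for each restricted orbit $O$ which is contained in $W$ or is the finite restricted orbit of a terminal turning point.
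\end{enumerate}
There are at most $\max(N,1)$ dominant basic sets, and each $\beta(O)$ is zero or the entropy of one of them.
\end{thm}

\begin{proof}
Use Proposition \ref{nesh}. By Corollary \ref{dich} the scaled probability measures form a face of the conformal ones. So 1) follows from that corollary, Theorem \ref{nonatomic} and Proposition \ref{thresh}. Parts 2) and 3) follow from Propositions \ref{zero} and \ref{neg}, and the last statement from Theorem \ref{count}.
\end{proof}

In particular, the set of $\beta$ for which a $\beta$-KMS state exists is the union of a finite set and at most two half-lines. When $\phi$ is exact and has a turning point, $\T$ is the only basic set, $W=\emptyset$, and $Z\subseteq\Cr$ because some $U_j$ is cofinite. We then recover the classification in \cite{T1}.

\section{The factor types}

The \emph{period} $p(B)$ of a basic set is the largest $p$ such that $B$ is the union of closed sets $B_j$, $j\in\Z/p\Z$, with finite pairwise intersections and $\phi(B_j)\subseteq B_{j+1}$. For dominant $B$ the following proof shows that there is a largest one.

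\begin{thm}\label{types}
The state attached to a restricted orbit $O$ in Theorem \ref{main} generates a factor of type $I_{\#O}$. The non-atomic extremal trace generates the hyperfinite $II_1$-factor. The state attached to a dominant basic set $B$ generates the hyperfinite factor of type $III_\lambda$, where
$$\lambda=\begin{cases}e^{-2h(B)}&\text{if }d=-e^{h(B)},\\ e^{-p(B)h(B)}&\text{otherwise.}\end{cases}$$
\end{thm}

\begin{proof}
The statement for $\tau_{O,\chi}$ is clear. In all other cases the isotropy is trivial almost everywhere, so the factor is the von Neumann algebra of the measured restricted orbit relation, \cite{FM}. On a single orbit this is $B(l^2(O))$. The relation is hyperfinite, being contained in the tail relation of a finite-to-one Borel map, \cite{DJK}. This proves the first two statements.

Put $\nu=\nu_B$, $M=M(B)$ and $a=e^{h(B)}$. Let $R$ be the relation $(x,0,y)\in\Gamma$. Consider disjoint $R$-invariant sets of positive measure, and apply Lemma \ref{growth} b) to each of them with $\epsilon=1/2$ and a common large $n$. No two of them can use the same member of $\V$ with the same orientation, since their images would meet. So there are at most $2\#\V$ of them, and there is an $R$-invariant set $A$ of positive measure on which $R$ is ergodic.

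For each $k$, the set of $x\in A$ for which $(x,k,y)\in\Gamma$ with some $y\in A$ is $R$-invariant, so it is null or conull in $A$. The $k$ for which it is conull form a subgroup $\tau\Z$, $\tau\geq 0$. Apply Lemma \ref{growth} b) to $A$. Two different values $n,n'$ use the same member of $\V$ with the same orientation, and then $n-n'\in\tau\Z$. So $\tau\geq 1$. On $A$ the Radon--Nikodym cocycle has values in $a^{\tau\Z}$, attains all of them and has ergodic kernel. The factor is therefore of type $III_\lambda$ with $\lambda=a^{-\tau}$. It remains to compute $\tau$.

A decomposition of $B$ into $p$ sets as above gives a $\Z/p\Z$-valued function $\kappa_0$, defined almost everywhere on the basin, with $\kappa_0\circ\phi=\kappa_0+1$. It is constant on $A$, so $p$ divides $\tau$. In particular $p(B)=\tau$ when $\tau=1$.

Let $\tau\ge2$. For almost every $x$ there is $(x,k,y)\in\Gamma$ with $y\in A$, and $\kappa(x)=-k\in\Z/\tau\Z$ is well defined. It satisfies $\kappa(y)-\kappa(x)=k$ for almost all $(x,k,y)\in\Gamma$. With $\zeta=e^{2\pi i/\tau}$, the complex measure $\zeta^\kappa\nu$ is $\zeta a$-conformal. If $\zeta a\ne d$, Proposition \ref{rigid} gives
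\begin{equation}\label{kappa}
\kappa\circ\phi=\kappa+1\quad\text{almost everywhere.}
\end{equation}
Note that $\zeta a=d$ is only possible when $\tau=2$ and $d=-a$.

Assume that $d\ne-a$, so that \eqref{kappa} holds. Apply Lemma \ref{growth} b) to $m_B$ and $M\cap\kappa^{-1}(0)$, with $n$ divisible by $\tau$ and $\epsilon\to0$. We get an arc $V\subseteq M$ of positive measure on which $\kappa=0$ almost everywhere. The set $Y_j=\overline{\bigcup_{n\equiv j}\phi^n(V)}$, $j\in\Z/\tau\Z$, is a finite union of arcs by Lemma \ref{growth} a), and $\kappa=j$ almost everywhere on it. These sets cover $M$, and $\phi(Y_j)\subseteq Y_{j+1}$. For $i\neq j$ the set $Y_i\cap Y_j$ is a finite union of null arcs and points, so it meets $B$ in a finite set. The sets $B\cap Y_j$ show that $p(B)=\tau$.

Assume finally that $d=-a$. By \eqref{scaled} and \eqref{deg}, $a=\int(r_1^++r_1^-)\,d\nu=a+2\int r_1^+\,d\nu$. So $\phi$ is decreasing almost everywhere, and $\tau$ is even. The linear factor of $\nu$ is $t\mapsto dt+\mathrm{const}$, all of whose powers are ergodic, so \eqref{kappa} cannot hold. Hence $\tau=2$.
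\end{proof}

\begin{example}\label{sharp}
Let $g:[0,7]\to[0,7]$ be linear between the points of the table
$$\begin{array}{c|cccccccccc}
t&0&1&2&5/2&3&4&9/2&5&6&7\\ \hline
g(t)&0&4&5&6&5&2&1&2&3&7
\end{array}$$
It has two turning points. The sets $[1,2]\cup[4,5]$ and $[2,3]\cup[5,6]$ are cycles whose return maps are full tent maps, and all but countably many points enter one of them. Place $N/2$ copies of $g$ end to end around the circle. The resulting map has $N$ turning points and $N$ transitive cycles of entropy $\frac12\log2$. By \eqref{nest} there are no other basic sets, so all $N$ are dominant. There are thus $N$ extremal states of type $III_{1/2}$ at $\beta=\frac12\log2$, and the bound in Theorem \ref{count} is attained.
\end{example}

\begin{example}
Let $n_1,\dots,n_r\ge3$ be odd, with $r\geq2$. Divide the circle into $r$ arcs, and let $\phi$ map the $i$-th arc onto itself with $n_i$ full linear laps, fixing its endpoints. The arcs are the basic sets, all of them dominant, and $Z=W=\emptyset$. Each endpoint is a restricted orbit. KMS states exist exactly at $\beta=0,\log n_1,\dots,\log n_r$.

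For a different picture, let $\phi$ be the map of $\R/8\Z$ which is linear between $\phi(0)=0$, $\phi(2)=5$, $\phi(3)=4$, $\phi(6)=7$ and $\phi(8)=8$. There are no basic sets. The iterates of the decreasing lap $]2,3[$ are disjoint, so it is contained in $Z$, and its points lie in distinct restricted orbits. There is a continuum of extremal $\beta$-KMS states for every $\beta>0$. Averaging them gives non-atomic conformal measures which are not scaled, so the condition on $Z$ in Proposition \ref{rigid} cannot be dropped.

Finally, the map $\phi(t)=\frac12\operatorname{dist}(t,\Z)$ has $W=\T\setminus\{0\}$, and the terminal turning point $\frac12$ is a restricted orbit by itself. It has KMS states for every real $\beta$, and a continuum of extremal ones for every $\beta<0$.
\end{example}

\begin{thebibliography}{HLRS}

\bibitem[AM]{AM} Ll. Alsed\`a and M. Misiurewicz, \emph{Semiconjugacy to a map of a constant slope}, Discrete Contin. Dyn. Syst. Ser. B 20 (2015), 3403--3413.

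\bibitem[AK]{AK} J. Auslander and Y. Katznelson, \emph{Continuous maps of the circle without periodic points}, Israel J. Math. 32 (1979), 375--381.

\bibitem[B1]{B1} A. M. Blokh, \emph{Dynamical systems on one-dimensional branched manifolds I}, J. Soviet Math. 48 (1990), 500--508.

\bibitem[B2]{B2} A. M. Blokh, \emph{The ``spectral'' decomposition for one-dimensional maps}, arXiv:math/9201290.

\bibitem[Bo]{Bo} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971), 401--414.

\bibitem[BR]{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics II}, Springer, 1981.

\bibitem[CT]{CT} J. Christensen and K. Thomsen, \emph{Finite digraphs and KMS states}, arXiv:1505.04751.

\bibitem[DS]{DS} V. Deaconu and F. Shultz, \emph{$C^*$-algebras associated with interval maps}, arXiv:math/0405469.

\bibitem[DU]{DU} M. Denker and M. Urba\'nski, \emph{On the existence of conformal measures}, Trans. Amer. Math. Soc. 328 (1991), 563--587.

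\bibitem[DJK]{DJK} R. Dougherty, S. Jackson and A. S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. 341 (1994), 193--225.

\bibitem[FM]{FM} J. Feldman and C. C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras I, II}, Trans. Amer. Math. Soc. 234 (1977), 289--359.

\bibitem[HLRS]{HLRS} A. an Huef, M. Laca, I. Raeburn and A. Sims, \emph{KMS states on the $C^*$-algebras of reducible graphs}, arXiv:1402.0276.

\bibitem[LLN]{LLN} M. Laca, N. S. Larsen and S. Neshveyev, \emph{Ground states of groupoid $C^*$-algebras, phase transitions and arithmetic subalgebras for Hecke algebras}, arXiv:1804.01733.

\bibitem[LY]{LY} A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. 186 (1973), 481--488.

\bibitem[MT]{MT} J. Milnor and W. Thurston, \emph{On iterated maps of the interval}, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

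\bibitem[MS]{MS} M. Misiurewicz and W. Szlenk, \emph{Entropy of piecewise monotone mappings}, Studia Math. 67 (1980), 45--63.

\bibitem[N]{N} S. Neshveyev, \emph{KMS states on the $C^*$-algebras of non-principal groupoids}, arXiv:1106.5912.

\bibitem[Pa]{Pa} W. Parry, \emph{Symbolic dynamics and transformations of the unit interval}, Trans. Amer. Math. Soc. 122 (1966), 368--378.

\bibitem[Pt]{Pt} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.

\bibitem[Pr]{Pr} C. Preston, \emph{Iterates of Piecewise Monotone Mappings on an Interval}, Lecture Notes in Math. 1347, Springer, 1988.

\bibitem[RS]{RS} S. Ruette and L. Snoha, \emph{For graph maps, one scrambled pair implies Li-Yorke chaos}, arXiv:1205.3882.

\bibitem[ST]{ST} T. L. Schmidt and K. Thomsen, \emph{Circle maps and $C^*$-algebras}, arXiv:1212.3933.

\bibitem[S]{S} F. Shultz, \emph{Dimension groups for interval maps II: the transitive case}, arXiv:math/0405467.

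\bibitem[T1]{T1} K. Thomsen, \emph{Exact circle maps and KMS states}, arXiv:1212.5399.

\bibitem[T2]{T2} K. Thomsen, \emph{KMS states and conformal measures}, arXiv:1109.2336.

\end{thebibliography}

\end{document}
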